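\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\oM}{\overline{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{maincorollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremofothers}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Local X-ray Transform on General AH Manifolds]{Local Injectivity of the X-ray Transform on General Asymptotically Hyperbolic Manifolds}
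\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geodesic X-ray transform $I$ of an arbitrary asymptotically hyperbolic metric is injective near each boundary point. No evenness is assumed, dimension two is included, and the only condition on the function $f$ is that $I|f|$ be locally integrable.
\end{abstract}

\maketitle

\section{Introduction}

The geodesic X-ray transform of a Riemannian metric $g$ sends a function $f$ to the collection of its integrals
\[
If(\gamma)=\int f(\gamma(t))\,dt
\]
over unit speed geodesics. The local injectivity problem asks whether $f$ is determined near a boundary point by the geodesics which stay near that point. For a smooth metric on a manifold with strictly convex boundary, Uhlmann and Vasy (\cite{UV}) showed that it is, provided the dimension is at least three. Surfaces were treated only very recently, by Stefanov (\cite{St}) and in \cite{TT}. In this paper we solve the problem at the points at infinity of an asymptotically hyperbolic manifold of any dimension.

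Let $\oM$ be a compact manifold with boundary of dimension $n+1$, with interior $M$ and boundary defining function $\rho$. A metric $g$ on $M$ is \textit{asymptotically hyperbolic} (AH) if $\og=\rho^2g$ extends to a smooth metric on $\oM$ and $|d\rho|_{\og}=1$ on $\p\oM$. By \cite{GL}, one can choose $\rho$ and a product decomposition near $\p\oM$ so that $g$ takes the normal form
\begin{equation}\label{normal}
g=\frac{d\rho^2+h_\rho}{\rho^2},
\end{equation}
with $h_\rho$ a smooth family of metrics on $\p\oM$. For $U\subset\oM$ open, we write $\Omega_U$ for the set of \textit{$U$-local geodesics}: the complete geodesics which lie in $U$ and converge at both ends to points of $U\cap\p\oM$. This set carries the Liouville measure, and we regard $If$ as defined almost everywhere on it.

On hyperbolic space, injectivity and support theorems are classical; see \cite{He,BCK}. In variable curvature, global injectivity is known under decay assumptions on Cartan--Hadamard manifolds (\cite{LRS}) and on AH manifolds without conjugate points whose trapped set is empty or hyperbolic (\cite{GGSU}). Stability on simple AH manifolds is proved in \cite{Ep}. To our knowledge, the best local result for AH metrics is that of Eptaminitakis and Graham (\cite{EG}). They obtain injectivity on $\rho^{3/2}L^2(U;dv_{\og})$ when $n+1\geq3$ and $g$ is even mod $O(\rho^5)$, which means that $\p_\rho h_\rho$ and $\p_\rho^3h_\rho$ vanish at $\rho=0$. They state the expectation that evenness can be dropped and that the condition on $f$ can be relaxed. We confirm both expectations and also remove the restriction on the dimension.

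\begin{theorem}\label{main}
Let $g$ be an asymptotically hyperbolic metric on the interior of $\oM$, where $\dim\oM\geq2$. Every neighborhood in $\oM$ of a point $p\in\p\oM$ contains an open neighborhood $U$ of $p$ such that $f\mapsto If|_{\Omega_U}$ is injective on $\rho L^1_{\loc}(U;dv_{\og})$.
\end{theorem}

\noindent
Here ``loc'' refers to compact subsets of $U$, which may meet $\p\oM$. The space in the theorem contains $\rho^{1/2+\delta}L^2(U;dv_{\og})$ and $\rho^\delta L^\infty(U)$ for every $\delta>0$. It is the natural domain of the transform: $f$ belongs to it if and only if $I|f|$ is locally integrable on $\Omega_U$ (Lemma~\ref{domain}). For $U$ one can take any sufficiently small cap of the form \eqref{cap}.

The theorem reduces global questions to the case of compact support. Recall from \cite{GGSU} that an AH metric is \textit{simple} if it is nontrapping and has no nonzero Jacobi field tending to zero at both ends of a geodesic.

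\begin{maincorollary}\label{global}
Let $f\in\rho L^1(\oM;dv_{\og})$. If $If=0$ on $\Omega_O$ for some neighborhood $O$ of $\p\oM$, then $f$ has compact support in $M$. If $g$ is simple, then $I$ is injective on $\rho L^1(\oM;dv_{\og})$.
\end{maincorollary}

The proof in \cite{EG} takes $\rho^2$ as a new defining function. The geodesics of $g$ then become those of a connection for which the boundary is strictly convex. For a general AH metric this connection has unbounded Christoffel symbols, so none of \cite{UV,St,TT} applies to it. We work instead at one scale at a time. Magnified about a point at height $\rho$, the metric differs from the hyperbolic metric by $O(\rho)$.

In dimension at least three we play two estimates against each other. The first bounds $f$ at height $\rho$ by a positive power of $\rho$ times an average of $|f|$ over a box of comparable size. It comes from the Euclidean inversion formula, and it forces $f$ to vanish to infinite order at the boundary. The second bounds $f$ at height $\rho$ by a fixed multiple of its size at heights below $\rho/s$, for some $s>1$. It comes from the stability estimate of \cite{UV} on a horoball, and it prevents a nonzero $f$ from vanishing to infinite order.

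In dimension two the local problem is not elliptic, and we use first integrals of the geodesic flow which are holomorphic in the direction variable. The use of such first integrals for the local problem is due to Stefanov (\cite{St}), who treats $L^1$ functions and tensors near a strictly convex boundary point of a smooth surface. We need no result from that paper, and we claim novelty only for the problem at infinity. Our first integrals are built from holomorphic integrating factors, which were introduced by Salo and Uhlmann (\cite{SU}); see \cite{BP} for the underlying complex geometry. On simple AH surfaces, such factors with polynomial growth bounds were constructed in \cite{EGr}. We need them to be uniformly small, and obtain this by estimating an operator of Pestov and Uhlmann (\cite{PU}). A residue computation, Runge's theorem and analytic continuation then show that $f$ integrates to zero over geodesic \textit{rays}. In the Euclidean plane this amounts to a version of Strichartz's moment argument (\cite{Str}).

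Section~\ref{geometry} collects the facts we need about geodesics near the boundary. Section~\ref{higher} proves Theorem~\ref{main} for $n\geq2$. In Section~\ref{surfaces} we reduce the case $n=1$ to Proposition~\ref{halfplane}, a support theorem on nearly hyperbolic planes, and we deduce Corollary~\ref{global}. That proposition is proved in Section~\ref{holomorphic}. Throughout, $\gamma_v$ is the geodesic with initial velocity $v$, and vectors are identified with covectors by means of $g$. We may and do assume that $f$ is real.

\section{Geodesics Near the Boundary}\label{geometry}

Fix a normal form \eqref{normal} and coordinates $y$ on $\p\oM$, centered at $p$, in which $h_0(p)$ is the identity matrix. We work in a small neighborhood of $p$ and set
\[
d\mu=\rho^{-1}d\rho\,dy,
\]
so that $\rho L^1_{\loc}(dv_{\og})=L^1_{\loc}(d\mu)$. Write unit covectors as $\xi\,d\rho+\eta\cdot dy$, with $\rho^2(\xi^2+|\eta|_h^2)=1$. Hamilton's equations give
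\begin{equation}\label{hamilton}
\begin{aligned}
\dot\rho&=\rho^2\xi,&\qquad \tfrac{d}{dt}(\rho\xi)&=-\rho^2|\eta|_h^2-\tfrac12\rho^3\p_\rho|\eta|_h^2,\\
\dot y&=\rho^2h^{-1}\eta,& \dot\eta&=-\tfrac12\rho^2\p_y|\eta|_h^2.
\end{aligned}
\end{equation}
Near an end of a geodesic we can use $\rho$ as the parameter, as in \cite{GGSU}. With $\bar\xi=\rho\xi=\pm(1-\rho^2|\eta|_h^2)^{1/2}$,
\begin{equation}\label{ends}
\frac{dy}{d\rho}=\frac{\rho\,h^{-1}\eta}{\bar\xi},\qquad
\frac{d\eta}{d\rho}=-\frac{\rho\,\p_y|\eta|_h^2}{2\bar\xi},\qquad
dt=\frac{d\rho}{\rho\bar\xi}.
\end{equation}
The system for $(y,\eta)$ is smooth up to $\rho=0$. In these coordinates the Liouville measure on $SM$ is $|\bar\xi|^{-1}d\mu\,d\eta$. Over a family of nontrapped geodesics it factors as $dt\,d\gamma$; we refer to this as Santal\'o's formula.

For small $\lambda>0$ define
\begin{equation}\label{cap}
U_\lambda=\{\rho\geq0,\ |y|^2+\rho^2+2\lambda\rho<\lambda^2\},\qquad
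\varphi_\lambda=\frac{\lambda^2-|y|^2-\rho^2}{2\lambda\rho}.
\end{equation}
Then $U_\lambda\cap M=\{\varphi_\lambda>1\}$, and $\overline{U_{\lambda'}}\subset U_\lambda$ for $\lambda'<\lambda$.

\begin{lemma}\label{convex}
There is a constant $R_0$ such that the following hold for $z\in M$ near $p$, $v\in S_zM$, and $\lambda$ small.
\begin{enumerate}[(a)]
\item If $d\log\rho(v)\leq\kappa$, where $0\leq\kappa\leq3/4$, then the ray $\gamma_v([0,\infty))$ converges to a boundary point, and on it
\[
\rho\leq\big(1-(8\kappa/7)^2\big)^{-1/2}\rho(z),\qquad |y-y(z)|\leq R_0\,\rho(z).
\]
\item We have $\n^2\varphi_\lambda\geq\frac12\varphi_\lambda g$ where $\varphi_\lambda\geq\frac12$. If $\varphi_\lambda(z)\geq1$ and $d\varphi_\lambda(v)\geq0$, then $\gamma_v(t)\in U_\lambda$ for all $t>0$, and $d\log\rho(v)\leq3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the hyperbolic metric $g_H=\rho^{-2}(d\rho^2+|dy|^2)$, both $1/\rho$ and $\varphi_\lambda$ solve $\n^2\varphi=\varphi g_H$, and $|d\varphi_\lambda|^2=1+\varphi_\lambda^2$. The differences between $g$ and $g_H$ and between their connections have $g_H$-norm $O(\rho+|y|)$.

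Thus $w=1/\rho\circ\gamma_v$ satisfies $w''\geq(7/8)^2w$ as long as $\gamma_v$ is near $p$, and so
\[
w(t)\geq w(0)\big(\cosh(7t/8)-(8\kappa/7)\sinh(7t/8)\big).
\]
This gives the bound on $\rho$ and also $\rho\leq C\rho(z)e^{-7t/8}$. Since $|\dot y|\leq C\rho$, part (a) follows.

The Hessian bound in (b) follows in the same way, and it implies that $\varphi_\lambda$ increases along the ray. Finally, $\rho\p_\rho\varphi_\lambda\leq-\varphi_\lambda$. So where $\varphi_\lambda\geq1$, the $g_H$-gradient of $\varphi_\lambda$ makes an angle at most $\pi/4$ with $-\p_\rho$. Hence $d\log\rho(v)\leq2^{-1/2}+O(\lambda)\leq3/4$.
\end{proof}

From now on $U=U_{\lambda_0}$, with $\lambda_0$ sufficiently small.

\begin{lemma}\label{domain}
A measurable function $f$ belongs to $L^1_{\loc}(U;d\mu)$ if and only if $I|f|\in L^1_{\loc}(\Omega_U)$.
\end{lemma}

\begin{proof}
By \eqref{ends}, a compact subset of $\Omega_U$ lies over a compact subset of $U$, and $\eta$ is bounded on it. The ``only if'' part then follows from Santal\'o's formula and the expression for the Liouville measure.

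Conversely, each point of $U$ lies in the closure of a $U$-local geodesic. For interior points this follows from Lemma~\ref{convex} applied to a smaller cap. For boundary points one uses the short geodesics of \cite[\S2.2]{GGSU}. The nearby geodesics fill an open subset of $SM$, which near an endpoint is open in the variables $(\rho,y,\eta)$ up to $\rho=0$. The same formulas now show that $f$ is $\mu$-integrable near the given point.
\end{proof}

By the \textit{magnified coordinates at} $z_0=(\rho_0,y_0)\in M$ we mean
\[
\big(\rho/\rho_0,\ h_0(y_0)^{1/2}(y-y_0)/\rho_0\big).
\]
In these coordinates $z_0$ becomes $o=(1,0)$ and $g$ still has the form \eqref{normal}. On each fixed bounded subset of $\{\rho\geq0\}$ the new $h$ satisfies
\begin{equation}\label{magnify}
\|h-\mathrm{Id}\|_{C^k}\leq C_k\rho_0\qquad\text{for all }k,
\end{equation}
once $\rho_0$ is small. The transform $I$ is unchanged, while $\mu$ is multiplied by a constant comparable to $\rho_0^{-n}$.

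\section{Local Injectivity in Dimensions Three and Higher}\label{higher}

In this section $n\geq2$, $f\in L^1_{\loc}(U;d\mu)$, and $If=0$ on $\Omega_U$. The main step is the following.

\begin{proposition}\label{nearboundary}
The function $f$ vanishes in a neighborhood of each point $q\in U\cap\p\oM$.
\end{proposition}

Below, $z_0=(\rho_0,y_0)$ is a point of $M$ sufficiently close to $q$, and constants do not depend on $z_0$. For a fixed large $R$ set
\[
Q(z_0,s)=\{0<\rho\leq s\rho_0,\ |y-y_0|\leq R\rho_0\}.
\]

\begin{lemma}\label{elliptic}
Given $s>1$ and $k$, there are $c,C>0$ such that $f$ is smooth on the $g$-ball of radius $c$ about $z_0$, and on that ball
\[
\sum_{j\leq k}|\n^jf|_g\leq C\rho_0^{-n}\int_{Q(z_0,s)}|f|\,d\mu.
\]
\end{lemma}

\begin{proof}
Use the magnified coordinates at $z_0$. Let $\chi\in C_c^\infty(\R)$ be even and nonnegative, with $\chi(0)=1$. For $z$ in a ball $B$ about $o$ put
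\[
Nf(z)=2\int_{S_zM}\int_0^\infty\chi\big(d\log\rho(v)\big)f(\gamma_v(t))\,dt\,dv.
\]
If $B$ and $\supp\chi$ are small, all geodesics involved lie in $Q(z_0,s)$ by Lemma~\ref{convex}(a). Hence $Nf=0$ on $B$. Using a cutoff in $t$, write $N=N_1+N_2$, where $N_1$ involves only small $t$.

It is standard (see \cite{FSU}) that $N_1$ is a pseudodifferential operator of order $-1$ with principal symbol
\[
2\pi\int_{S_zM}\chi\big(d\log\rho(v)\big)\,\delta(\zeta(v))\,dv,\qquad \zeta\in T_z^*M\setminus0.
\]
It is elliptic, because the hyperplanes $\ker\zeta$ and $\ker d\rho$ share a unit vector when $n\geq2$.

The kernel of $N_2$ with respect to $d\mu$ is smooth up to $\rho=0$. Indeed, $(v,t)\mapsto\gamma_v(t)$ is a local diffeomorphism for $t>0$, since the curvature is negative. Near the ends we use \eqref{ends}, which turns $dt$ into $|\bar\xi|^{-1}\rho^{-1}|d\rho|$. The map $(v,\rho)\mapsto(\rho,y)$ is smooth up to $\rho=0$. It is a diffeomorphism there for $g_H$, whose endpoint map is a stereographic projection, and hence also for $g$.

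By \eqref{magnify}, the ellipticity and all bounds on the symbol and the kernel are uniform in $z_0$. The lemma follows on applying a parametrix to $N_1f=-N_2f$.
\end{proof}

\begin{lemma}\label{gain}
With $\alpha=1/(n+5)$, we have
\[
|f(z_0)|\leq C\rho_0^{\alpha-n}\int_{Q(z_0,R)}|f|\,d\mu.
\]
\end{lemma}

\begin{proof}
In the magnified coordinates at $z_0$ define
\[
Z=(y,\ \rho^2+|y|^2),\qquad P=(\eta,\ 2\rho\xi+2y\cdot\eta).
\]
The map $Z$ identifies the half-space with the solid paraboloid $\mathcal P=\{Z^{n+1}>|y|^2\}$. Parametrize geodesics by $d\tau=\rho^2|P|\,dt$. By \eqref{hamilton} and \eqref{magnify},
\begin{equation}\label{lines}
\frac{dZ}{d\tau}=\frac{P}{|P|}+O(\rho_0),\qquad \frac{dP}{d\tau}=O(\rho_0|P|)
\end{equation}
as long as $Z$ stays in a fixed bounded set. On each cotangent space $P$ is a linear map, whose determinant in an orthonormal frame has modulus $2\rho^{-n}\sqrt{\det h}$. Therefore, if $w(Z,P)$ is positively homogeneous of degree $-n-1$ in $P$,
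\begin{equation}\label{homog}
\int_{SM}f\,w(Z,P)=\frac12\int f\Big(\int_{S^n}w(Z,\theta)\,d\theta\Big)d\mu.
\end{equation}

Let $\phi(Z)$ be smooth and supported within distance $1/2$ of $Z(o)$. For an orthonormal pair $\theta,\theta'$ in $\R^{n+1}$ set
\[
\Lambda(Z,\theta,\theta')=|D_s|\int_\R\phi(Z+s\theta'+\tau\theta)\,d\tau\,\Big|_{s=0}.
\]
Radon's inversion formula in the plane says that the integral of $\Lambda$ over the rotations of $(\theta,\theta')$ within a fixed $2$-plane is $4\pi\phi(Z)$. Since $n\geq2$, there are $2$-planes parallel to $\{Z^{n+1}=0\}$. Choose a smooth function $\chi\geq0$, $\chi\not\equiv0$, on the Grassmannian of $2$-planes, supported on planes of slope less than $1$. Put
\[
w(Z,\theta)=\int_{S^n\cap\theta^\perp}\chi\big(\operatorname{span}(\theta,\theta')\big)\Lambda(Z,\theta,\theta')\,d\theta'.
\]
If $\chi$ is suitably normalized, then
\[
\int_{S^n}w(Z,\theta)\,d\theta=\phi(Z),\qquad \theta\cdot\p_Zw=0,\qquad \|w\|_{C^1}\leq C\|\phi\|_{C^3},
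\]
the last bound holding for $Z$ in bounded sets. Extend $w$ by homogeneity of degree $-n-1$.

Suppose that $Z\in\mathcal P$ and $w(Z,\theta)\neq0$. Then the line $Z+\R\theta$ lies in a plane of slope less than $1$ which meets $\supp\phi$. Hence $|Z|\leq C$, and for a fixed $L$ the points $Z\pm L\theta$ are at distance at least $1$ from $\mathcal P$. By \eqref{lines}, a geodesic with $w\neq0$ at $\tau=0$ has $|\tau|<L$ throughout. It therefore lies in $Q=Q(z_0,R)$ if $R$ is large. Along it $|P|$ varies by a bounded factor, and the oscillation of $w$ is at most $C\rho_0\|\phi\|_{C^3}\inf|P|^{-n-1}$. Since $If=0$, almost every such geodesic satisfies
\[
\Big|\int fw\,dt\Big|\leq C\rho_0\|\phi\|_{C^3}\int|f|\,|P|^{-n-1}dt.
\]
Integrate over these geodesics and apply \eqref{homog} on both sides. The result is
\[
\Big|\int f\phi\,d\mu\Big|\leq C\rho_0\|\phi\|_{C^3}\int_Q|f|\,d\mu.
\]

Now take $\phi\geq0$ supported within distance $\delta$ of $Z(o)$, with $\int\phi\,d\mu=1$ and $\|\phi\|_{C^3}\leq C\delta^{-n-4}$. The gradient bound of Lemma~\ref{elliptic} gives
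\[
|f(o)|\leq C(\rho_0\delta^{-n-4}+\delta)\int_Q|f|\,d\mu.
\]
Choose $\delta=\rho_0^\alpha$ and return to the original coordinates.
\end{proof}

\begin{corollary}\label{flat}
Near $q$, the function $f$ is smooth on $\oM$ and vanishes to infinite order at $\p\oM$.
\end{corollary}

\begin{proof}
Let $\mathfrak m(r,d)$ be the integral of $|f|\,d\mu$ over $\{\rho<r,\ |y-y(q)|<d\}$. Integrating Lemma~\ref{gain} first in $y_0$ and then against $d\rho_0/\rho_0$, we obtain
\[
\mathfrak m(r,d)\leq Cr^\alpha\,\mathfrak m(Rr,d+Rr)
\]
for small $r$ and $d$. Iterating $j$ times shows that $\mathfrak m(r,d)=O(r^{j\alpha})$ as $r\to0$, for a fixed small $d$ and every $j$. Now apply Lemma~\ref{elliptic}.
\end{proof}

We next recall the stability estimate of Uhlmann and Vasy. The version below follows from the main theorem of \cite{UV} and the remark after it, which gives the uniformity in the metric. We have discarded the exponential weight by shrinking the neighborhood on the left hand side.

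\begin{theoremofothers}[\cite{UV}]\label{UV}
Let $\cD$ be a smooth closed domain in a manifold of dimension at least $3$, strictly convex at $z\in\p\cD$ for a metric $g_*$. Let $k\geq1$, and let $\cV$ be a small neighborhood, in the bundle of directions, of the set of directions tangent to $\p\cD$ at $z$. There are a neighborhood $O'$ of $z$ and a constant $C$ such that
\[
\|F\|_{H^{k-1}(O')}\leq C\|IF\|_{C^k(\cV)}
\]
for every smooth $F$ supported in $\cD$ and every metric sufficiently close to $g_*$ in $C^\infty$. Here $IF$ is computed over the short geodesic segments in $\cD$ near $z$.
\end{theoremofothers}

\begin{proof}[Proof of Proposition~\ref{nearboundary}]
Apply Theorem~\ref{UV} to $g_*=g_H$, the horoball $\cD=\{\rho\geq1\}$, the point $o$, and $k=n+2$. Fix $s>1$ such that $z_*=(s^3,0)\in O'$. Let $\chi(\rho)$ be smooth, equal to $0$ for $\rho\leq1$ and to $1$ for $\rho\geq s$.

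By \eqref{magnify}, the estimate holds for $g$ in the magnified coordinates at any point close to $q$. The geodesics with directions in $\cV$ lie in a fixed bounded set, and they meet $\cD$ only in their short segments because $1/\rho$ is convex. On them $I(\chi f)=-I((1-\chi)f)$. By Sobolev embedding and \eqref{ends},
\[
|f(z_*)|\leq C\big\|(1-\chi)f/\rho\big\|_{C^k}\leq C\sup_{\rho\leq s}\ \rho^{-k-1}\sum_{j\leq k}|\n^jf|_g,
\]
where $y$ ranges over a fixed bounded set. Put $N=k+1$. Lemma~\ref{elliptic} bounds the right hand side by $C\sup_{\rho\leq s^2}\rho^{-N}|f|$, with $y$ in a larger bounded set. In the original coordinates this says that, for some fixed $R'$,
\begin{equation}\label{volterra}
\rho_0^{-N}|f(z_0)|\leq C\sup\big\{\rho^{-N}|f|:\ \rho\leq\rho_0/s,\ |y-y_0|\leq R'\rho_0\big\}.
\end{equation}
We can iterate \eqref{volterra} indefinitely, since the total displacement in $y$ is at most $R'\rho_0/(1-s^{-1})$. After $j$ steps, Corollary~\ref{flat} gives
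\[
\rho_0^{-N}|f(z_0)|\leq C_l\,C^j(s^{-j}\rho_0)^l
\]
for every $l$. Choose $l$ with $s^l>C$ and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\geq2$]
Let $\lambda\leq\lambda_0$ be maximal such that $f=0$ in $U_\lambda$. By Proposition~\ref{nearboundary}, $\lambda>0$. Suppose that $\lambda<\lambda_0$. The same proposition shows that $f=0$ near $\overline{U_\lambda}\cap\p\oM$.

Let $z\in M$ satisfy $\varphi_\lambda(z)=1$. By Lemma~\ref{convex}, $\cD=\{\varphi_\lambda\leq1\}$ is strictly convex at $z$. Moreover, the geodesics close to those tangent to $\p\cD$ at $z$ are $U$-local, and outside a small ball about $z$ they lie in $U_\lambda$. The proof of Lemma~\ref{elliptic}, with $d\varphi_\lambda$ in place of $d\log\rho$, shows that $f$ is smooth near $z$. Theorem~\ref{UV} then gives $f=0$ near $z$. So $f$ vanishes in a neighborhood of the compact set $\overline{U_\lambda}$, contrary to the maximality of $\lambda$.
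\end{proof}

\section{Local Injectivity for Surfaces}\label{surfaces}

Let $(\Sigma,g)$ be a complete, simply connected, oriented surface with Gauss curvature $K$ and a base point $o$. Set $\nu=(\cosh d(o,\cdot))^{-1/2}$, and consider the condition
\begin{equation}\label{curv}
|\n^j(K+1)|\leq\e\nu,\qquad 0\leq j\leq3.
\end{equation}
For small $\e$ the curvature is negative, and each geodesic divides $\Sigma$ into two open \textit{half-planes}. The following result is proved in Section~\ref{holomorphic}.

\begin{proposition}\label{halfplane}
There is an absolute constant $\e_0>0$ with the following property. Suppose that \eqref{curv} holds with $\e\leq\e_0$, that $H\subset\Sigma$ is a half-plane, and that $\int_H|f|\,e^{-d(o,\cdot)}dv_g<\infty$. If $If=0$ for almost every geodesic contained in $H$, then $f=0$ almost everywhere in $H\cap B(o,1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} for $n=1$]
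Let $z\in U\cap M$, and choose $\lambda<\lambda_0$ with $z\in U_\lambda$. Move a short distance from $z$ against the gradient of $\varphi_\lambda$. This gives a point $z_0\in U_\lambda$ with $d(z,z_0)<1$ such that $z$ lies in
\[
H=\{\exp_{z_0}v:\ d\varphi_\lambda(v)>0\}.
\]
By Lemma~\ref{convex}, $H\subset U_\lambda$, and in the magnified coordinates at $z_0$ the set $H$ lies in a fixed bounded set.

In those coordinates write $h=e^{2\sigma}dy^2$. Multiply $\sigma$ by a fixed compactly supported cutoff which equals $1$ near that bounded set. We obtain a complete metric on $\Sigma=\{\rho>0\}$ which agrees with $g$ on $H$ and for which $H$ is a half-plane. Its curvature satisfies
\[
K+1=\rho\sigma_\rho-\rho^2(\sigma_{\rho\rho}+\sigma_\rho^2).
\]
On bounded sets, $e^{-d(o,\cdot)}$ is comparable to $\rho$. So \eqref{magnify} implies \eqref{curv} with $\e\leq C\lambda_0$. Also $e^{-d(o,\cdot)}dv_g$ is comparable to $d\mu$ on $H$, and $H$ is relatively compact in $U$. The geodesics contained in $H$ are $U$-local. If $C\lambda_0\leq\e_0$, Proposition~\ref{halfplane} shows that $f=0$ near $z$.
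\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
The first assertion is Theorem~\ref{main} applied at each boundary point. If $g$ is simple, then for small $\delta$ the set $\{\rho\geq\delta\}$ is a compact simple manifold (see \cite[\S1.1]{EGr}), and geodesics which leave it do not return. The X-ray transform of such a manifold is injective on $L^1$ functions supported in the interior. Indeed, an element of the kernel is smooth by ellipticity of the normal operator, and then vanishes by Mukhometov's theorem (see \cite{PSU}).
\end{proof}

\section{Holomorphic First Integrals}\label{holomorphic}

We assume \eqref{curv}, with $\e$ smaller than a suitable absolute constant. Constants $C$ and those implicit in $O(\cdot)$ are absolute. Let $X$ be the geodesic vector field on $S\Sigma$ and $\theta$ the angle on the fibers. We call a continuous function on $S\Sigma$ \textit{holomorphic} if its Fourier modes in $\theta$ of negative order vanish. It is \textit{even} if it is invariant under $v\mapsto-v$. One-forms are viewed as functions on $S\Sigma$.

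\subsection{Small integrating factors}

We use two kinds of coordinates in which $g=dr^2+b^2d\vt^2$. For positively oriented polar coordinates about a point, set $b_0=\sinh r$. For Fermi coordinates about a geodesic, where $r$ is the signed distance and $\vt$ the arclength parameter of the foot point, set $b_0=\cosh r$. In both cases define
\[
\beta=\log(b/b_0),\qquad m=\p_r\beta,\qquad \ell(v)=b_0\,\langle v,b^{-1}\p_\vt\rangle.
\]
When $K\equiv-1$, the one-form $\ell$ is a first integral.

\begin{lemma}\label{coords}
\begin{enumerate}[(a)]
\item $|\beta|\leq C\e$ and $|m|+b^{-1}|\p_\vt m|\leq C\e\nu$.
\item In polar coordinates, for $1\leq j\leq3$,
\[
|\p_\vt^j\beta|+\tanh r\,|\p_\vt^jm|\leq C\e\tanh^3r\cosh^jr.
\]
\item $X\ell=-(m\,dr)\,\ell$, and along any geodesic $\ell$ is constant up to a positive factor $e^{O(\e)}$.
\item For every geodesic $\gamma$ and every $z\in\Sigma$,
\[
\int_\gamma\nu\,dt\leq\frac{C}{\sqrt{\cosh d(o,\gamma)}},\qquad
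\int_\Sigma\frac{\nu(z')\,dv_g(z')}{\sinh d(z,z')}\leq C\nu(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobi equation $\p_r^2b+Kb=0$ gives
\begin{equation}\label{riccati}
m=-\frac1{b_0b}\int_0^r(K+1)\,b_0b\,ds,\qquad
\p_\vt m=-\frac1{b^2}\int_0^rb^2\,\p_\vt K\,ds.
\end{equation}
By symmetry we may take $r\geq0$. For $0\leq s\leq r$ and fixed $\vt$,
\[
b(s)\leq b(r),\qquad b_0(s)\leq2e^{s-r}b_0(r),\qquad \nu(s)\leq e^{(r-s)/2}\nu(r).
\]
Hence $|m|\leq C\e\nu$. In polar coordinates about $o$, the function $\Theta=\cosh d(o,\cdot)$ therefore satisfies
\begin{equation}\label{Theta}
\n^2\Theta=\Theta g+m\sinh r\,(g-dr^2)\geq\tfrac14\Theta g.
\end{equation}
If $\gamma(0)$ is the point of $\gamma$ closest to $o$, it follows that $\Theta(\gamma(t))\geq\Theta(\gamma(0))\cosh(t/2)$. This proves the first estimate in (d). It also gives $|\beta|\leq C\e$, and the rest of (a) follows from \eqref{riccati}.

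For (b) we use induction on $j$. Since $\n_{\p_\vt}\p_\vt=-b(\p_rb)\p_r+(\p_\vt\beta)\p_\vt$, the bounds of order less than $j$ and \eqref{curv} imply
\[
|\p_\vt^jK|\leq C\e\tanh r\cosh^jr.
\]
Differentiating the second formula in \eqref{riccati} $j-1$ times gives the bound on $\p_\vt^jm$. Integrating that bound in $r$ gives the one on $\p_\vt^j\beta$.

For $e_2=b^{-1}\p_\vt$ we have $X\langle v,e_2\rangle=-(\p_rb/b)\,dr(v)\langle v,e_2\rangle$. This is the identity in (c), and the second assertion holds because $\int_\gamma|m|\,dt\leq C\e$.

Applying (c) in polar coordinates about $o$, we find
\[
\sinh d(o,\gamma_v)=e^{O(\e)}\sinh d(o,z)\,|\sin\theta|,
\]
where $\theta$ is the angle between $v\in S_z\Sigma$ and the direction of $o$. In polar coordinates about $z$, the second integral in (d) is thus at most
\[
C\int_0^{2\pi}\big(1+\sinh d(o,z)|\sin\theta|\big)^{-1/2}d\theta\leq C\nu(z).\qedhere
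\]
\end{proof}

Using polar coordinates about $z$, define
\[
\cK\phi(z)=\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}\phi\,\p_\vt(b^{-1})\,d\vt\,dr.
\]
Up to sign, this is the adjoint of the error operator in the inversion formula of \cite{PU}.

\begin{lemma}\label{Kbound}
If $\phi$ is continuous and $|\phi|\leq\nu$, then $\cK\phi\in C^2$ and $|\n^j\cK\phi|\leq C\e\nu$ for $j\leq2$.
\end{lemma}

\begin{proof}
In order to differentiate in $z$, we first express the kernel in polar coordinates about the other point $z'$. Let $\gamma:[0,r]\to\Sigma$ be the segment from $z$ to $z'$. Put
\[
K_\perp=dK(\dot\gamma^\perp),\qquad E(s)=\int_s^rb^{-2},\qquad \tilde b(s)=b(r)b(s)E(s).
\]
Then $\tilde b$ solves the Jacobi equation with $\tilde b(r)=0$ and $\tilde b'(r)=-1$, and $\tilde b(0)=b(r)$. By \eqref{riccati}, $\p_\vt\beta(r)=-\int_0^rK_\perp b^3E\,ds$. Consequently
\begin{align*}
\p_\vt(b^{-1})(r)&=b(r)^{-2}\int_0^rK_\perp b^2\,\tilde b\,ds,\\
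G:=\int_0^r\p_\vt(b^{-2})\,ds&=\int_0^rK_\perp b^3E^2\,ds=b(r)^{-2}\int_0^rK_\perp b\,\tilde b^2\,ds.
\end{align*}
Reversing $\gamma$ interchanges $b$ and $\tilde b$ and changes the sign of $K_\perp$. So the kernel of $\cK$ with respect to $dv_g(z')$ is
\[
k(z,z')=-\frac{G}{2\pi b},
\]
where $G$ and $b$ are now taken in polar coordinates about $z'$ and evaluated at $z$.

Let $j\leq2$. By Lemma~\ref{coords}(b), applying $j$ of the unit vector fields $\p_r$, $b^{-1}\p_\vt$ to $G$ gives $O(\e\tanh^{2-j}r)$. Applying them to $b^{-1}$ gives $O(\coth^jr/\sinh r)$. The connection coefficients in this frame are $O(\coth r)$. Therefore
\[
|\n_z^jk(z,z')|\leq\frac{C\e\tanh^{2-j}r}{\sinh r},\qquad r=d(z,z').
\]
In particular, $k$ and $\n_zk$ are bounded and $\n_z^2k$ is locally integrable. We may thus differentiate twice under the integral sign, and Lemma~\ref{coords}(d) completes the proof.
\end{proof}

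\begin{lemma}\label{factor}
Let $\omega$ be a smooth real one-form with $|\omega|+|d\omega|\leq\nu$. There is an even holomorphic function $W$ on $S\Sigma$ such that
\[
XW=\omega,\qquad |W|\leq C,\qquad \|W\|_{C^{1/4}(S_o\Sigma)}\leq C.
\]
\end{lemma}

\begin{proof}
For a one-form $\omega'$ write $\star\omega'(v)=\omega'(v^\perp)$, where $v^\perp$ is $v$ rotated by $\pi/2$. The equality in \eqref{Theta} implies $\Delta\nu\leq-\nu/8$. By exhaustion, the maximum principle and the interior gradient estimate, the Poisson equation $d\star d\psi=d\omega$ has a smooth solution with $|\psi|+|d\psi|\leq C\nu$. Then
\[
\omega=\star d\psi+d\psi_1,\qquad \psi_1(o)=0,
\]
and integration along rays from $o$ gives $|\psi_1|\leq C$. By Lemma~\ref{Kbound}, the equation $\phi+i\cK\phi=\psi$ can be solved by a Neumann series. The solution is $C^2$, and
\[
|\phi|+|d\phi|+|\Delta\phi|\leq C\nu.
\]
Set
\[
J(v)=\int_0^\infty\star d\phi(\dot\gamma_v(t))\,dt,\qquad q(v)=-\tfrac12\big(J(v)+J(-v)\big).
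\]
Then $q$ is continuous and even, and $Xq=\star d\phi$. In polar coordinates about the base point of $v$, the integrand of $J$ is $b^{-1}\p_\vt\phi$. Integration by parts in $\vt$ shows that the fiber average of $q$ is $q_0=\cK\phi$.

We next estimate the modulus of continuity of $J$. Suppose that
\begin{equation}\label{raydecay}
\nu(\gamma_v(t))\leq Ae^{-t/4},\qquad t\geq0,
\end{equation}
for all $v$ in an arc of $S_z\Sigma$. For $v,v'$ in this arc at angle $s\leq1$, apply Stokes' theorem to the sector between them, truncated at radius $L=\log(1/s)$. This gives
\begin{equation}\label{holder}
|J(v)-J(v')|\leq CA\Big(s\int_0^Le^{3r/4}dr+se^{3L/4}+e^{-L/4}\Big)\leq CAs^{1/4}.
\end{equation}
The bound \eqref{raydecay} holds on all of $S_z\Sigma$ with $A=Ce^{d(o,z)/2}$. So $q$ is $C^{1/4}$ on the fibers, locally uniformly in $z$. By Privalov's theorem on conjugate functions, $q_+=\sum_{k\geq2}q_k$ is continuous on $S\Sigma$, and its $C^{1/4}$ norm on $S_o\Sigma$ is at most $C$.

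Write $X=\eta_++\eta_-$, where $\eta_\pm$ shifts the Fourier modes by $\pm1$ (see \cite{PSU}). Then $\star d\phi=i\eta_+\phi-i\eta_-\phi$. The positive modes of the equation $Xq=\star d\phi$ give, in the sense of distributions,
\[
Xq_+=\eta_-q_2=i\eta_+\phi-\eta_+q_0=i\eta_+\psi.
\]
Hence $W=2q_+-i\psi+\psi_1$ is even and holomorphic, and $XW=\omega$. Since $W$ is continuous, this equation holds along every geodesic.

It remains to bound $W$. Its oscillation along a geodesic is at most $\int\nu\,dt\leq C$. So it is enough to bound $q_+(v)$ when the base point $z$ of $v$ is the point of $\gamma_v$ closest to $o$. For $v'$ within angle $1/4$ of $\pm v$ we then have $|d\Theta(v')|\leq\Theta(z)/4$. By \eqref{Theta}, $\Theta(\gamma_{v'}(t))\geq\frac14e^{t/2}$ for $t\geq0$, so \eqref{holder} holds near $\pm v$ with $A=2$. Also $|q|\leq C$ everywhere. The singular integral representing $q_+(v)$ is therefore bounded by $C$.
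\end{proof}

The one-form $m\,dr$ is smooth. At the center of polar coordinates this holds because $m/r$ is smooth, by \eqref{riccati}. Moreover $|m\,dr|+|d(m\,dr)|\leq C\e\nu$ by Lemma~\ref{coords}(a). Lemmas~\ref{factor} and \ref{coords}(c) thus provide an exact first integral
\begin{equation}\label{zeta}
\zeta=\ell e^W,\qquad XW=m\,dr,\qquad \sup|W|+\|W\|_{C^{1/4}(S_o\Sigma)}\leq C\e,
\end{equation}
with $W$ even and holomorphic.

\subsection{From geodesics to rays}

In this subsection we assume that $o$ lies in the half-plane $H$, that $f$ vanishes outside $H$, that $If=0$ for almost every geodesic in $H$, and that
\begin{equation}\label{integrable}
\int_\Sigma\frac{|f|\,dv_g}{\sinh r}<\infty.
\end{equation}
Here and below $(r,\vt)$ are polar coordinates about $o$. We measure angles at $o$ so that the nearest point of $\p H$ lies in the direction $-\pi/2$. Our aim is to show that
\[
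u(\vt)=\int_0^\infty f(r,\vt)\,dr,\qquad 0<\vt<\pi,
\]
vanishes. By \eqref{integrable}, $u\in L^1(0,\pi)$.

Let $\zeta_0=\ell_0e^{W_0}$ be the first integral \eqref{zeta} for polar coordinates about $o$. Let $\zeta^\alpha=\ell^\alpha e^{W^\alpha}$ be the one for Fermi coordinates about the geodesic $\Gamma_\alpha$ leaving $o$ at angle $\alpha$. On $S_o\Sigma$ we have $\ell^\alpha=\cos(\theta-\alpha)$. We use the subscripts $1$ and $2$ for $\alpha=0$ and $\alpha=\pi/2$, and write $t_1,t_2$ for the corresponding foot point coordinates. Then $H=\{t_2>-T\}$, with $T=d(o,\p H)>0$.

\begin{lemma}\label{klein}
We have $\ell_1\wedge\ell_2=D\,dv_g$ with $D>0$. Define functions $x_1,x_2$ on $\Sigma$ by
\[
\ell_0=x_1\ell_2-x_2\ell_1.
\]
Then
\begin{equation}\label{xs}
x_j=e^{O(\e)}\tanh t_j,\qquad Dx_j=\ell_j(\p_r)\sinh r,\qquad D|x|=e^{O(\e)}\sinh r.
\end{equation}
In particular $|x|\leq2$. Moreover, $\{x_2>0\}=\{r>0,\ 0<\vt<\pi\}$.
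\end{lemma}

\begin{proof}
The curve $\{t_2=t\}$ is a geodesic along which $\ell_2=0$. Where it crosses $\Gamma_{\pi/2}$, its suitably oriented unit tangent has $\ell_1=\cosh t$ and $\ell_0=-\sinh t$. By Lemma~\ref{coords}(c), these values persist along the curve up to factors $e^{O(\e)}$. So $\ell_1$ and $\ell_2$ are everywhere independent, and $x_2=e^{O(\e)}\tanh t_2$. The formula for $x_1$ is proved in the same way, and $D>0$ because $D(o)=1$.

Evaluating $\ell_j\wedge\ell_0$ on the frame $(\p_r,b^{-1}\p_\vt)$ gives the second formula in \eqref{xs}. The remaining assertions follow from it, since $\ell_1(\p_r)=e^{O(\e)}\cos\vt$ and $\ell_2(\p_r)=e^{O(\e)}\sin\vt$ by Lemma~\ref{coords}(c).
\end{proof}

On each fiber we use the slope $a=\ell_2/\ell_1$ as a coordinate, so that
\[
da=D\,\ell_1^{-2}\,d\theta.
\]
Since $D>0$, an even holomorphic function extends to a holomorphic function of $a$ in the upper half-plane. The extension is continuous on the closure of the half-plane in the Riemann sphere and has the same supremum.

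Let $\cA$ be the algebra of bounded, even, holomorphic first integrals. We claim that for $\tau>0$ and all $\alpha,\alpha'$,
\begin{equation}\label{quotients}
\frac{\zeta_0}{\zeta^{\alpha+\pi/2}+i\tau\zeta^\alpha}\in\cA,\qquad
\frac{\zeta^{\alpha'}}{\zeta^{\alpha+\pi/2}+i\tau\zeta^\alpha}\in\cA.
\end{equation}
Lemma~\ref{klein} does not depend on the position of $H$, so we may take $\alpha=0$. On the closed upper half-plane,
\[
(\zeta_2+i\tau\zeta_1)/\ell_1=(a+i\tau)(1+O(\e)).
\]
Each numerator, divided by $\ell_1$, is an affine function of $a$ times some $e^W$. So the quotients are holomorphic. To bound them, evaluate at the point of a geodesic closest to $o$. There the numerators are $O(\cosh r)$, while $2(|\ell_1|+|\ell_2|)\geq|\ell_0|=\sinh r$. This gives a bound for $r\geq1$, and for $r\leq1$ we use compactness.

\begin{lemma}\label{orth}
For every $F\in\cA$,
\[
\int_0^\pi u(\theta)\,\frac{Fe^{-W_0}}{\zeta_2+i\zeta_1}(o,\theta)\,d\theta=0.
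\]
\end{lemma}

\begin{proof}
We may assume that $|F|\leq C_F\min(1,|a|)$ on $S\Sigma$. The general case follows by applying this one to $F\zeta_2/(\zeta_2+i\tau\zeta_1)$ and letting $\tau\to0$.

For $c$ in the open sector $\cS=\{|\arg c-\pi/2|<\pi/4\}$, consider the first integral
\[
F_c=\frac{F}{(\zeta_0-c\zeta_2)(\zeta_2+i\zeta_1)}.
\]
With $w=W_2-W_0$, its integral over the fiber at $z$ is
\begin{equation}\label{fiber}
\cR_cF(z)=\frac2D\int_\R\frac{Fe^{-W_0}\,da}{(x_1a-x_2-cae^w)(ae^{W_2}+ie^{W_1})}.
\end{equation}
The first factor in the denominator has imaginary part of modulus at least $|ca|/2$. Also $1/D\leq C/\sinh r$ by \eqref{xs}. So \eqref{integrable} implies that $fF_c\in L^1(S\Sigma)$, with a majorant which is locally uniform in $c$. Hence
\[
\cM(c)=\int_{S\Sigma}fF_c=\int_\Sigma f\,\cR_cF\,dv_g
\]
is holomorphic in $\cS$.

\smallskip
\noindent\textit{Step 1: the residue.}
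The integrand in \eqref{fiber} is $O(|a|^{-2})$ at infinity in the upper half-plane. Suppose that $x_2\neq0$, and introduce the variable $s=x_1-x_2/a$. The poles are the solutions of
\[
s=ce^w.
\]
If $x_2<0$, then $s$ ranges over the lower half-plane. There is no solution, and $\cR_cF(z)=0$.

If $x_2>0$, then $s$ ranges over the upper half-plane, where $|w|\leq C\e$. By Rouch\'e's theorem there is exactly one solution $s_c=c(1+O(\e))$. Cauchy's estimate gives $|s\,\p_sw|\leq C\e$ there. Since $da/a=ds/(x_1-s)$, we obtain
\begin{equation}\label{residue}
\cR_cF(z)=\frac{4\pi i\,Fe^{-W_0}}{D\,(1-s\,\p_sw)\big(x_2e^{W_2}+i(x_1-s)e^{W_1}\big)}\bigg|_{s=s_c}.
\end{equation}
As $x_2>0$ and $\operatorname{Im}s_c\geq|s_c|/2$, the last factor in the denominator has modulus at least $(|x|+|c|)/C$. By \eqref{xs},
\begin{equation}\label{dominate}
|\cR_cF|\leq\frac{C\sup|F|}{\sinh r}\qquad\text{for all }c\in\cS.
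\end{equation}

\smallskip
\noindent\textit{Step 2: $\cM$ vanishes identically.}
Let $T'=\frac12\tanh T$ and $\sigma=\frac12\sqrt{T'}$. By \eqref{quotients},
\[
\Psi=\frac{\zeta_2+i\sigma\zeta_0}{\zeta_2+i\sigma\zeta_1}\in\cA.
\]
We show that for large $c$ this function separates the poles from the geodesics which leave $H$.

A geodesic not contained in $H$ passes through a point with $x_2\leq-T'$. At such a point, for every unit vector,
\begin{align*}
\operatorname{Re}\big[(\ell_2+i\sigma\ell_0)(\ell_2-i\sigma\ell_1)\big]
&=\ell_2^2+\sigma^2x_1\ell_1\ell_2-\sigma^2x_2\ell_1^2\\
&\geq\tfrac12\ell_2^2+(\sigma^2T'-2\sigma^4)\ell_1^2
\ \geq\ \tfrac12T'\,|\ell_2+i\sigma\ell_1|^2.
\end{align*}
On $S\Sigma$ the $\ell_j$ are real, so $\Psi=(1+O(\e))(\ell_2+i\sigma\ell_0)/(\ell_2+i\sigma\ell_1)$. Thus on all geodesics not contained in $H$, the function $\Psi$ takes values in
\[
E_1=\big\{\lambda\in\mathbb C:\ T'/4\leq|\lambda|\leq\sup|\Psi|,\ |\arg\lambda|\leq2\pi/3\big\}.
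\]
At the pole $s=s_c$, on the other hand, we have $\zeta_2/\zeta_1=c^{-1}\zeta_0/\zeta_1$. For large $|c|$,
\[
\frac{\zeta_0}{\zeta_1}=\frac{x_2s_c}{x_1-s_c}\,e^{W_0-W_1}=-x_2\big(1+O(\e+|c|^{-1})\big).
\]
Hence $\Psi=-x_2\big(1+O(\e+|\sigma c|^{-1})\big)$ there. If $|c|$ is large enough in terms of $T$, then for every $z$ with $x_2>0$ this value lies in
\[
E_2=\{0\}\cup\big\{\lambda\in\mathbb C:\ 0<|\lambda|\leq\sup|\Psi|,\ |\arg(-\lambda)|\leq\pi/6\big\}.
\]

The sets $E_1$ and $E_2$ are compact and disjoint, and their union has connected complement. By Runge's theorem there are polynomials $p_j$ which converge uniformly to $0$ on $E_1$ and to $1$ on $E_2$. Fix a large $c\in\cS$ and consider
\begin{equation}\label{runge}
\int_{S\Sigma}fF_c\,p_j(\Psi)=\int_\Sigma f\,\cR_c\big(Fp_j(\Psi)\big)\,dv_g.
\end{equation}
Since $F_c\,p_j(\Psi)$ is a first integral, Santal\'o's formula shows that the geodesics contained in $H$ contribute nothing to the left hand side. Its modulus is therefore at most $\|fF_c\|_{L^1}\sup_{E_1}|p_j|$, which tends to $0$. By \eqref{residue} and \eqref{dominate}, the right hand side of \eqref{runge} tends to $\cM(c)$. So $\cM(c)=0$ for large $c\in\cS$, and by analyticity for all $c\in\cS$.

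\smallskip
\noindent\textit{Step 3: the limit $c\to0$.}
Fix $z$ with $x_2>0$. As $c\to0$ in $\cS$, the pole $s_c$ tends nontangentially to $s=0$. This is the real direction in which $\ell_0=0$, namely $\pm\p_r$. Since $w$ is continuous there, Cauchy's estimate shows that $s\,\p_sw\to0$. By \eqref{residue} and \eqref{xs},
\[
\cR_cF(z)\longrightarrow\frac{4\pi i}{\sinh r}\,\frac{Fe^{-W_0}}{\zeta_2+i\zeta_1}(z,\p_r)
=\frac{4\pi i}{b}\,\frac{Fe^{-W_0}}{\zeta_2+i\zeta_1}(o,\vt).
\]
The equality holds because $F$, $\zeta_1$ and $\zeta_2$ are first integrals, while $XW_0=m\,dr$ gives $W_0(z,\p_r)=W_0(o,\vt)+\beta(z)$. By \eqref{dominate} and \eqref{integrable} we may pass to the limit in the identity $\cM(c)=0$. Since $dv_g=b\,dr\,d\vt$, the lemma follows.
\end{proof}

\begin{lemma}\label{rays}
$u=0$ almost everywhere on $(0,\pi)$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,\pi)$. By adding constants of size $O(\e)$ to $W^\alpha$ and $W^{\alpha+\pi/2}$, we can make both vanish at $(o,\alpha)$. This does not affect \eqref{zeta} or \eqref{quotients}. With these normalizations in the denominator, apply Lemma~\ref{orth} to
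\[
F=e^{W_0(o,\alpha)}\,\frac{\zeta_2+i\zeta_1}{\zeta^{\alpha+\pi/2}+i\tau\zeta^\alpha},\qquad\tau>0.
\]
We find that $u$ integrates to zero against
\[
\frac{e^{W_0(o,\alpha)-W_0(o,\theta)}}{\sin(\theta-\alpha)e^{W^{\alpha+\pi/2}(o,\theta)}+i\tau\cos(\theta-\alpha)e^{W^\alpha(o,\theta)}}.
\]
By evenness and the H\"older bound in \eqref{zeta}, each of the three exponents is $O(\e|\sin(\theta-\alpha)|^{1/4})$. So this kernel equals
\[
\frac1{\sin(\theta-\alpha)+i\tau\cos(\theta-\alpha)}+O\big(\e|\sin(\theta-\alpha)|^{-3/4}\big),
\]
uniformly in $\tau$. Since $u$ is real, taking imaginary parts gives
\[
\bigg|\int_0^\pi\frac{\tau\cos(\theta-\alpha)\,u(\theta)\,d\theta}{\sin^2(\theta-\alpha)+\tau^2\cos^2(\theta-\alpha)}\bigg|
\leq C\e\int_0^\pi\frac{|u(\theta)|\,d\theta}{|\sin(\theta-\alpha)|^{3/4}}.
\]
If $\alpha$ is a Lebesgue point of $u$, the left hand side tends to $\pi|u(\alpha)|$ as $\tau\to0$. Integrating in $\alpha$, we obtain $\|u\|_{L^1}\leq C\e\|u\|_{L^1}$. For small $\e$ this forces $u=0$.
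\end{proof}

\begin{proof}[Proof of Proposition~\ref{halfplane}]
Extend $f$ by zero outside $H$. For $z\in H\cap B(o,1)$, condition \eqref{curv} holds with $z$ as the base point and with $2\e$ in place of $\e$. By Fubini's theorem, \eqref{integrable} holds about almost every such $z$. The smallness required of $\e$ above did not depend on $T$. So Lemma~\ref{rays} shows that
\[
u^f(z,v)=\int_0^\infty f(\gamma_v(t))\,dt
\]
vanishes almost everywhere on the open set
\[
\big\{(z,v)\in S\Sigma:\ z\in H\cap B(o,1),\ \langle v,\n d(\cdot,\p H)\rangle>0\big\}.
\]
But $u^f$ is locally integrable and $Xu^f=-f$ in the sense of distributions. Hence $f=0$ almost everywhere in $H\cap B(o,1)$.
\end{proof}

\end{document}
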